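\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{A recursion for Hilbert coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the formula of Herzog and Zheng for the Hilbert coefficients of a Cohen--Macaulay module with pure resolution from the product rule for derivatives.
\end{abstract}
\maketitle

\section*{Introduction}

Throughout, $S=K[x_1,\ldots,x_n]$ is a standard graded polynomial ring over a field $K$, and modules are nonzero, graded and finitely generated. The \emph{Hilbert coefficients} of an $S$-module $N$ of dimension $d$ are the integers $e_0(N),\ldots,e_d(N)$ determined by
\[
\sum_{j\leq x}\dim_K N_j=\sum_{i=0}^d(-1)^ie_i(N)\binom{x+d-i}{d-i}\qquad\text{for } x\gg0.
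\]

For a Cohen--Macaulay ring $S/I$ with pure resolution, Huneke and Miller \cite{HM} expressed $e_0$ in terms of the shifts. Herzog and Zheng \cite{HZ} did the same for all $e_i$ and for modules. Their proof, as given in the 2007 preprint, expands falling factorials into powers, evaluates a generalized Vandermonde determinant, and inserts the Herzog--K\"uhl formula \cite{HK} for the last Betti number. The outcome is an alternating sum, which a further polynomial identity turns into the final formula. Recently Nakamura, Shimada and Yoshida \cite[Lemma 3.2]{NSY} obtained the same alternating sum, written as a Taylor coefficient, from the Herzog--K\"uhl formula and the residue theorem. They go on to express it by power sums.

In Section 1 we prove the Herzog--Zheng formula directly in its final form. We remove the terms of the numerator of the Hilbert series one at a time, and the product rule then gives the recursion that defines the formula. No determinants or residues occur, the Herzog--K\"uhl formula is not used, and there is no alternating sum to convert. In Section 2, which is not needed for this proof, we note that the same recursion gives the monotonicity behind the known bounds for the $e_i$.

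The operator $F\mapsto tF'-aF$ that removes a term is classical: it underlies Laguerre's proof of Descartes' rule of signs \cite{L}. A corresponding map on Betti diagrams, which deletes one shift from a pure diagram, is used by S\"oderberg \cite{So}; compare also \cite{BS}. The sums in the formula are special values of factorial complete symmetric functions, for which recursion (\ref{rech}) below is standard; see \cite{Ma} for these functions. Our contribution is the observation that the operator produces exactly this recursion.

\section{The formula for pure resolutions}

An $S$-module $N$ has a \emph{pure resolution of type} $(d_0,\ldots,d_s)$ if it has a minimal free resolution
\[
0\longrightarrow S(-d_s)^{\beta_s}\longrightarrow\cdots\longrightarrow S(-d_0)^{\beta_0}\longrightarrow N\longrightarrow 0 .
\]
Given integers $d_1,\ldots,d_s$, we put
\[
h(r,i)=\sum_{1\leq j_1\leq\cdots\leq j_i\leq r}\ \prod_{k=1}^i\bigl(d_{j_k}-(j_k+k-1)\bigr)
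\qquad(0\leq r\leq s,\ i\geq0).
\]
In particular $h(r,0)=1$, and $h(0,i)=0$ for $i>0$. We also put $h(r,-1)=0$. Separating the summands with $j_i<r$ from those with $j_i=r$ gives
\begin{equation}\label{rech}
h(r,i)=h(r-1,i)+\bigl(d_r-(r+i-1)\bigr)\,h(r,i-1)
\end{equation}
for $1\leq r\leq s$ and $i\geq0$.

\begin{Theorem}[Herzog, Zheng]\label{main}
If a Cohen--Macaulay $S$-module $N$ of codimension $s$ has a pure resolution of type $(d_0,\ldots,d_s)$, where $d_0=0$, then
\[
e_i(N)=\beta_0\,\frac{d_1\cdots d_s}{(s+i)!}\,h(s,i)\qquad\text{for } i=0,\ldots,n-s.
\]
\end{Theorem}

\begin{proof}
Let $d=n-s$. By Hilbert's theorem \cite[Section 4.1]{BH} we have $\sum_j(\dim_KN_j)t^j=Q(t)/(1-t)^d$ with $Q\in\mathbb Z[t]$. For $i\leq d$, the number $e_i(N)$ is the coefficient of $(t-1)^i$ in $Q$. Indeed, $\sum_{j\leq x}\dim_KN_j$ is the coefficient of $t^x$ in $Q(t)/(1-t)^{d+1}$, and $\binom{x+d-i}{d-i}$ is that of $t^x$ in $(1-t)^i/(1-t)^{d+1}$. Computed from the resolution, the Hilbert series is $\sum_j(-1)^j\beta_jt^{d_j}/(1-t)^n$. Hence
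\begin{equation}\label{start}
F_s:=(t-1)^sQ=\sum_{j=0}^s(-1)^{s-j}\beta_jt^{d_j}
\quad\text{and}\quad
F_s^{(s+i)}(1)=(s+i)!\,e_i(N).
\end{equation}

Define $F_{s-1},\ldots,F_0\in\mathbb Z[t]$ by
\begin{equation}\label{step}
F_{r-1}=tF_r'-d_rF_r .
\end{equation}
This step lowers the order of vanishing at $t=1$ by at most one, so $(t-1)^r$ divides $F_r$. It also multiplies the coefficient of $t^{d_j}$ by $d_j-d_r$. So only the term with $j=0$ survives all $s$ steps, and $F_0$ is the constant $c=\beta_0d_1\cdots d_s$.

Set $a(r,i)=F_r^{(r+i)}(1)$. Differentiating (\ref{step}) $r+i-1$ times by the product rule $(tF')^{(m)}=tF^{(m+1)}+mF^{(m)}$, and putting $t=1$, we get
\[
a(r,i)=a(r-1,i)+\bigl(d_r-(r+i-1)\bigr)\,a(r,i-1)
\]
for $1\leq r\leq s$ and $i\geq0$. This is recursion (\ref{rech}). Moreover $a(r,-1)=0$ for $r\geq1$, because $(t-1)^r$ divides $F_r$, and $a(0,i)=c\,h(0,i)$ for $i\geq 0$, because $F_0=c$. Thus $a(r,i)=c\,h(r,i)$ by induction on $r+i$. In view of (\ref{start}), the case $r=s$ is the assertion.
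\end{proof}

For example, let $N=S/I$, where $I$ is generated by the $4\times4$ Pfaffians of a generic alternating $5\times5$ matrix. The type is $(0,2,3,5)$, and
\[
F_3=t^5-5t^3+5t^2-1,\quad F_2=10t^3-15t^2+5,\quad F_1=15t^2-15,\quad F_0=30.
\]
Recursion (\ref{rech}) gives $h(3,i)=1,4,4$ for $i=0,1,2$. Therefore $(e_0,e_1,e_2)=(5,5,1)$, in agreement with $Q=1+3t+t^2=5+5(t-1)+(t-1)^2$.

\begin{Remark}
The same proof, read in $\mathbb Z[t,t^{-1}]$, works for every $d_0\in\mathbb Z$. In that case $F_0=c\,t^{d_0}$ with $c=\beta_0\prod_{j=1}^s(d_j-d_0)$. Let the indices $j_k$ in the definition of $h(r,i)$ start at $0$. Then (\ref{rech}) is unchanged, and $h(0,i)=d_0(d_0-1)\cdots(d_0-i+1)$, so that again $a(0,i)=c\,h(0,i)$. For $i=0,\ldots,n-s$ we obtain
\[
e_i(N)=\beta_0\,\frac{\prod_{j=1}^s(d_j-d_0)}{(s+i)!}
\sum_{0\leq j_1\leq\cdots\leq j_i\leq s}\ \prod_{k=1}^i\bigl(d_{j_k}-(j_k+k-1)\bigr).
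\]
A different expression for these numbers is given in \cite[Theorem 3.9]{NSY}.
\end{Remark}

\section{Monotonicity and bounds}

The two results of this section are due to Herzog and Zheng \cite{HZ}; see also \cite{BS2}. We read the first off recursion (\ref{rech}), and deduce the second as they do. For a sequence $\mathbf d=(d_1,\ldots,d_s)$ of integers we write
\[
E_i(\mathbf d)=\frac{d_1\cdots d_s}{(s+i)!}\,h(s,i).
\]

\begin{Proposition}\label{mono}
Let $\mathbf d$ and $\mathbf d'$ be strictly increasing sequences of $s$ positive integers with $d_j\leq d_j'$ for all $j$. Then $0\leq E_i(\mathbf d)\leq E_i(\mathbf d')$ for all $i\geq0$.
\end{Proposition}

\begin{proof}
Put $d_0=0$. We show by induction on $r+i$ that $h(r,i)=0$ whenever $i>d_r-r$. This is clear for $r=0$. For $r\geq1$ the first summand in (\ref{rech}) vanishes, since $d_r-r\geq d_{r-1}-(r-1)$. In the second summand, the factor $d_r-(r+i-1)$ vanishes if $i-1=d_r-r$, and $h(r,i-1)$ vanishes if $i-1>d_r-r$.

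Consequently a negative factor in (\ref{rech}) is always multiplied by zero, and
\[
h(r,i)=h(r-1,i)+\max\{0,\,d_r-(r+i-1)\}\,h(r,i-1).
\]
The numbers $h'(r,i)$ attached to $\mathbf d'$ satisfy the analogous recursion. Induction on $r+i$ now gives $0\leq h(r,i)\leq h'(r,i)$, and the proposition follows.
\end{proof}

To pass to arbitrary resolutions one uses the following theorem of Eisenbud and Schreyer \cite[Theorems 0.1 and 0.2]{ES}, conjectured by Boij and S\"oderberg \cite{BS}: the Betti diagram of a Cohen--Macaulay $S$-module of codimension $s$ is a positive rational linear combination of Betti diagrams of Cohen--Macaulay $S$-modules of codimension $s$ with pure resolutions.

\begin{Corollary}
Suppose that $N$ is Cohen--Macaulay of codimension $s$ and is minimally generated by $\beta_0$ elements of degree $0$. Denote by $m_j$ and $M_j$ the least and the greatest shift in the $j$th term of its minimal free resolution. Then for $i=0,\ldots,n-s$,
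\[
\beta_0\,E_i(m_1,\ldots,m_s)\leq e_i(N)\leq\beta_0\,E_i(M_1,\ldots,M_s).
\]
\end{Corollary}

\begin{proof}
Decompose the Betti diagram of $N$ as above. Since the coefficients are positive, every type that occurs satisfies $d_0=0$ and $m_j\leq d_j\leq M_j$. In fixed codimension the polynomial $Q$, and with it $e_i$, depends linearly on the Betti diagram, and so does $\beta_0$. By Theorem \ref{main}, $e_i(N)/\beta_0$ is therefore a convex combination of the numbers $E_i(\mathbf d)$ for these types. The sequences $(m_j)$ and $(M_j)$ are strictly increasing, because both the resolution of $N$ and its $S$-dual are minimal free resolutions. Now apply Proposition \ref{mono}.
\end{proof}

\end{document}
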